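\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{ccote}[Proposition]{}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\pol}{\operatorname{Pol}}
\newcommand{\tpol}{\widetilde{\operatorname{Pol}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\hT}{\widehat T}
\newcommand{\tT}{\widetilde T}

\title{Maximal bending tori are maximal Hamiltonian tori}
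\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every maximal bending torus of a polygon space is a maximal Hamiltonian torus, which removes the dimension hypothesis from a theorem of Hausmann and Tolman. We also find the largest dimension of a Hamiltonian torus for $\pol(a,1,\dots,1)$, $a$ an integer. In particular, regular polygon spaces admit no symplectic circle action.
\end{abstract}

\section{Introduction}

Bending a spatial polygon along its diagonals produces tori in the symplectomorphism group of a polygon space. This paper asks whether such a torus, once it admits no further bending, can still be enlarged by some other symmetry. Our notation follows \cite{HT}.

Let $E$ be a finite set of \emph{edges} and $\lambda:E\to\R_+$ a \emph{length function}. For $I\subset E$ and $\rho:E\to\R^3$, write $\lambda(I)=\sum_{e\in I}\lambda(e)$ and $\rho_I=\sum_{e\in I}\rho(e)$. Set
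$$\tpol(E,\lambda)=\{\rho\mid \rho_E=0,\ |\rho(e)|=\lambda(e)\text{ for all }e\},\qquad
\pol(E,\lambda)=\tpol(E,\lambda)/SO_3 .$$
Unless otherwise stated, this space is non-empty and $\lambda$ is \emph{generic}, that is, $\lambda(I)\ne\lambda(E-I)$ for all $I$. The \emph{polygon space} $\pol(E,\lambda)$ is then a closed, simply connected symplectic manifold of dimension $2(|E|-3)$. Every torus in its symplectomorphism group has a moment map, and is called a \emph{Hamiltonian torus}.

A subset $I\subset E$ is \emph{lopsided} if one of its edges is longer than all the others together. The function $f_I=|\rho_I|$ is then smooth, and its Hamiltonian flow, the \emph{bending flow} of $I$, turns the edges of $I$ around $\rho_I$ with constant period \cite{Kl,KM}. A torus generated by bending flows is a \emph{bending torus}.

Hausmann and Tolman proved that a maximal bending torus of dimension at least $|E|-5$ is a maximal Hamiltonian torus \cite[Theorem B]{HT}. The bound reflects their use of a theorem of Hausmann and Knutson: the regular pentagon space has no circle action \cite[Theorem 3.2]{HK2}. That theorem rests on results special to dimension four, and the question for regular polygons with more edges is left open in \cite[\S5]{HT}. We know of no later progress on either point. Our main result, proved in Section \ref{mht}, has no restriction on the dimension.

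\begin{ThmA}
Every maximal bending torus of $\pol(E,\lambda)$ is a maximal Hamiltonian torus.
\end{ThmA}

The second result, proved in Section \ref{arp}, concerns all Hamiltonian tori, whether or not they contain a bending flow.

\begin{ThmB}
Let $n>a\ge1$ be integers with $n+a$ odd, and let $M=\pol(a,1,\dots,1)$, with $n$ edges of length $1$ after the first. Every Hamiltonian circle action on $M$ has a fixed component of real codimension at most $2(a-1)$. The largest dimension of a Hamiltonian torus of $M$ is $a-1$.
\end{ThmB}

The case $a=1$ answers the question on regular polygons. As two edges of different lengths form a lopsided set, we obtain the following.

\begin{CorC}
For $|E|\ge4$, the space $\pol(E,\lambda)$ admits a non-trivial symplectic circle action if and only if $\lambda$ is not constant.
\end{CorC}

The passage from a bending torus to regular polygons by symplectic reduction is the strategy of \cite{HT}. To exclude a further circle, we regard its equivariant cohomology as a deformation of ordinary cohomology, as in the work of Puppe \cite{Pu}. The ring alone gives no obstruction, since small changes of the lengths create circle actions on the same manifold. The new ingredient is a rigidity statement (Section \ref{rig}) for deformations in which certain classes, dual to loci of parallel edges, keep their linear annihilators. For an odd number of edges, we construct these classes from holomorphic spheres in a symplectic fibration, a technique of Seidel, L\^e--Ono and K\k{e}dra \cite{Se,LO,Ke}. For an even number, the regular polygon space is singular, and the classes come from Morse theory at its singular points.

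Section \ref{ex} contains examples, and a question on general Hamiltonian tori which we do not settle.

\section{Preliminaries -- Bending sets and cohomology}\label{prel}

For a non-empty $I\subset E$, let $\Lambda_I$ be the interval of values of $|\rho_I|$ when the $\rho(e)$, $e\in I$, are arbitrary vectors of length $\lambda(e)$. Its maximum is $\lambda(I)$. If $I$ is lopsided with longest edge $e$, its minimum is $2\lambda(e)-\lambda(I)$; otherwise the minimum is $0$.

A non-empty proper subset $I$ is \emph{admissible} if $I$ or $E-I$ is lopsided. Equivalently, $f_I=f_{E-I}$ has no zero on $\pol(E,\lambda)$. We speak of the bending flow of $I$ in either case.

A \emph{binary tree} on $I$ is a family of non-empty subsets of $I$, pairwise nested or disjoint, which contains $I$ and in which each member $A$ with $|A|\ge2$ is the disjoint union of two members $A'$, $A''$.

\begin{Lemma}\label{tri}
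Consider a binary tree on $I$, and let $s$ be interior to $\Lambda_I$. There are numbers $\delta_A$, indexed by the tree, with $\delta_{\{e\}}=\lambda(e)$ and $\delta_I=s$, such that every triple $(\delta_{A'},\delta_{A''},\delta_A)$ satisfies the strict triangle inequalities.
\end{Lemma}

\begin{proof}
The tuples $(|\rho_A|)_{|A|\ge2}$ form the convex polytope defined by the weak triangle inequalities. The strict inequalities can be solved, starting from the singletons. They therefore define the interior of this polytope, which projects onto the interior of $\Lambda_I$.
\end{proof}

Take $I=E-\{e_0\}$ and $s=\lambda(e_0)$, which is interior to $\Lambda_I$ by genericity. The lemma shows that the values of the $f_A$, for $A$ in the tree and $2\le|A|\le|E|-2$, fill a set with non-empty interior. The bending flows of the admissible ones are thus linearly independent.

\begin{Lemma}\label{commu}
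The bending flows of two admissible sets $I$, $I'$ commute if and only if one of $I\cap I'$, $I-I'$, $I'-I$ and $E-(I\cup I')$ is empty.
\end{Lemma}

\begin{proof}
The Poisson bracket $\{f_I^2,f_{I'}^2\}$ is a non-zero constant times $\det(\rho_{I\cap I'},\rho_{I-I'},\rho_{I'-I})$; compare \cite[Proposition 2.1.2]{Kl}. It vanishes if one of the four sets is empty. Otherwise, Lemma \ref{tri} gives a polygon in which the triangles of the decompositions $I=(I\cap I')\sqcup(I-I')$ and $I\cup I'=I\sqcup(I'-I)$ are non-degenerate. Turning the edges of $I$ around $\rho_I$ makes the determinant non-zero.
\end{proof}

\begin{Remark}
The possibility $I\cup I'=E$ is omitted in \cite[Lemma 2.1]{HT}. It does occur: in $\pol(5/2,1,1,1,1)$, the long edge may be joined to the first two or to the last two short edges. This is why we work with admissible sets. Theorem A includes the tori that arise in this way.
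\end{Remark}

A \emph{full bending set} $\cI$ will mean a partition of $E$ into $k$ parts together with a binary tree on each part, all of whose members are admissible. It has $|E|-k$ members which are not singletons. We write $T_\cI$ for the torus generated by their flows.

\begin{Lemma}\label{straight}
Let $I$ be admissible and let $s>0$ be an endpoint of $\Lambda_I$. If non-empty, $f_I^{-1}(s)$ is a symplectic submanifold, symplectomorphic to the generic polygon space in which $I$ is replaced by one edge of length $s$. It is invariant under every Hamiltonian torus containing the flow of $I$.
\end{Lemma}

\begin{proof}
The condition $|\rho_I|=s$ means that $\rho(e)=\pm\lambda(e)z$ for $e\in I$, with prescribed signs and a unit vector $z$. These configurations form a sphere with the symplectic form of a sphere of radius $\sum\pm\lambda(e)=s$. Genericity is inherited because $s$ is a signed sum of lengths. Finally, commuting Hamiltonian flows on a closed manifold preserve each other's Hamiltonians.
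\end{proof}

We call this operation \emph{straightening} $I$. The flows of admissible sets that contain $I$ or are disjoint from it restrict to bending flows. We shall also use that a torus acting effectively on a connected manifold acts faithfully on the tangent space at a fixed point. In particular, if it fixes pointwise a submanifold of codimension $2r$, its dimension is at most $r$.

\medskip
Cohomology is taken with real coefficients, and the \emph{degree} of an even class means half of its cohomological degree. Let $c_e$ be the equivariant Euler class of the tangent bundle of the $e$-th factor of $(S^2)^E$. By the Leray--Hirsch theorem,
$$\cR:=H^*_{SO_3}\big((S^2)^E\big)=\R[c_e\mid e\in E]\big/(c_e^2-c_{e'}^2).$$
For $i\in S\subset E$, the locus where the points indexed by $S$ coincide is dual to
$$r_S=\prod_{j\in S-\{i\}}\frac{c_i+c_j}{2},$$
a class which does not depend on $i$. The directions of the edges give an equivariant map $\tpol(E,\lambda)\to(S^2)^E$. The next result is known; see \cite{HK1} and \cite{FR}.

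\begin{Proposition}\label{ring}
For any $\lambda$, generic or not, the map $\cR\to H^*_{SO_3}(\tpol(E,\lambda))$ is onto. Its kernel is generated by the $r_L$ with $\lambda(L)>\lambda(E-L)$.
\end{Proposition}

\begin{proof}
Use Kirwan's equivariantly perfect stratification of $(S^2)^E$ \cite{Ki}. The open stratum has the equivariant cohomology of $\tpol(E,\lambda)$. There is one further stratum for each such $L$, where $L$ is exactly a class of coincident points. It retracts onto a sphere, so $\cR$ surjects onto its equivariant cohomology. Removing these strata by decreasing $|L|$ therefore divides the ring successively by the classes $r_L$ of their closures.
\end{proof}

\section{A rigidity result}\label{rig}

Let $\cA$ be a graded quotient of $\cR$. A \emph{deformation} of $\cA$ is a commutative, non-negatively graded $\R[t]$-algebra $\hA$, with $\deg t=1$, such that $t$ is not a zero divisor and $\hA/t\hA=\cA$. For instance, if a circle acts on a space with cohomology $\cA$, its equivariant cohomology is a deformation, since $\cA$ is even. All lifts from $\cA$ to $\hA$ are taken homogeneous.

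For $S\subset E$, put $\varepsilon_e=-1$ if $e\in S$ and $\varepsilon_e=1$ otherwise. We say that $S$ \emph{persists} in $\hA$ if $r_S$ has a lift $\sigma_S$ such that each class $\varepsilon_ec_e-\varepsilon_{e'}c_{e'}$ has a lift annihilating $\sigma_S$.

In the rest of this section $E=\{0,1,\dots,n\}$. The letters $i,j,l$ denote elements, and $S,U,W$ subsets, of $\{1,\dots,n\}$. Put $h=c_0$, $x_i=(c_0+c_i)/2$ and $x_U=\prod_{i\in U}x_i$. Then
$$\cR=\R[h,x_1,\dots,x_n]/(x_i(x_i-h)),\qquad r_{\{0\}\cup U}=x_U,\qquad r_S=\prod_{j\in S-\{i\}}(x_i+x_j-h).$$

\begin{Proposition}\label{rigid}
Let $q,a\ge1$ and $n>q+a$. Suppose that the kernel of $\cR\to\cA$ contains the $x_U$ with $|U|=q+1$, and is generated by them in degrees less than $q+a$. Let $\hA$ be a deformation in which all sets $\{0\}\cup U$ with $|U|=q$ and all sets $S$ with $|S|=q+a$ persist. Then there are lifts, still written $h,x_i$, and real numbers $\kappa_i$, such that, with $y_i=x_i-h+\kappa_it$:
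\begin{itemize}
\item[a)] $x_iy_i=0$ for all $i$, and $x_U=0$ for $|U|=q+1$.
\item[b)] The set $G=\{i\mid\kappa_i=0\}$ has more than $n-a$ elements.
\item[c)] If $|S|=q+a$ and $l\notin S$, then $y_l\sigma_S=0$.
\item[d)] Let $|S|=q+a$, and write $\sigma_S$ as a homogeneous polynomial in $t,h,x_i$. For $U\subset G-S$ with $|U|\le q$, substitute $x_i=h$ for $i\in U$ and $x_i=0$ otherwise. The resulting polynomial in $h,t$ is divisible by $h^q$ and congruent to $(-h)^{q+a-1}$ modulo $t$.
\end{itemize}
\end{Proposition}

\begin{proof}
Note that $\cA=\cR$ in degrees at most $q$. Elements of $\cR$ can be evaluated at the point $p_W$ where $h=1$, $x_i=1$ for $i\in W$, and $x_i=0$ otherwise. An element of degree $d$ has the form $\sum_{|W|\le d}\alpha_Wx_Wh^{d-|W|}$. Taking $W$ minimal with $\alpha_W\neq0$, we see that
\begin{equation}\label{supp}
\text{a non-zero element of degree $d$ is non-zero at some $p_W$ with $|W|\le d$.}
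\end{equation}

\emph{Step 1: the quadratic relations.} Choose any lifts $h,x_i$. With $t$ they generate $\hA$, and $x_i(x_i-h)=t\ell_i$ for some $\ell_i$ of degree $1$. Let $i\in U$ with $|U|=q$, and write $\sigma=\sigma_{\{0\}\cup U}=x_U+t\xi$. By persistence, $(x_i-h+\gamma t)\sigma=0$ for some $\gamma\in\R$. Dividing by $t$ and then reducing modulo $t$ gives
$$\ell_i\,x_{U-\{i\}}+\gamma\,x_U+(x_i-h)\,\xi=0\quad\text{in }\cR .$$
Evaluation at $p_W$ yields
\begin{equation}\label{gam}
\ell_i(p_W)=-\gamma\quad\text{for all }W\supset U .
\end{equation}
Thus $\ell_i$ involves no $x_l$ with $l\notin U$. Varying $U$, we find that $\ell_i$ is a combination of $x_i$, $h$ and $t$. Adding a multiple of $t$ to $x_i$ removes the term in $h$, so we may assume that $\ell_i=-\kappa_ix_i+\nu_it$. For these new lifts, \eqref{gam} says that $\gamma=\kappa_i$, that is, $y_i\sigma=0$. As $x_iy_i=\nu_it^2$ and $\sigma\ne0$, we get $\nu_i=0$.

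\emph{Step 2: the monomial relations.} The element $\sigma-x_U$ is killed by $y_i$ for all $i\in U$. If it is non-zero, write it as $t^m\xi'$, where $m\ge1$ and $\xi'$ is non-zero modulo $t$. The image of $\xi'$ in $\cR$ has degree less than $q$ and is killed by $x_i-h$ for $i\in U$. It therefore vanishes at $p_W$ unless $W\supset U$, contradicting \eqref{supp}. Hence $\sigma=x_U$.

For $l\notin U$, persistence now gives $x_{U\cup\{l\}}=\gamma\,t\,x_U$ for some constant $\gamma$. Likewise $x_{U\cup\{l\}}=\gamma'\,t\,x_{U'}$, where $U'$ is another $q$-element subset of $U\cup\{l\}$. Since $x_U$ and $x_{U'}$ are linearly independent in $\cR$, we have $\gamma=0$. This proves a).

\emph{Step 3: the classes $\sigma_S$.} Let $\cT$ be the quotient of the polynomial ring $\R[t,h,x_1,\dots,x_n]$ by the relations a). For $|W|\le q$, define $\ev_W:\cT\to\R[h,t]$ by $x_i\mapsto h-\kappa_it$ for $i\in W$ and $x_i\mapsto0$ otherwise. Each $\tau\in\cT$ can be written as $\sum_{|W|\le q}\tau_W(h,t)\,x_W$, and M\"obius inversion gives
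\begin{equation}\label{mob}
\sum_{U\subset W}(-1)^{|W-U|}\ev_U\tau=\tau_W\prod_{i\in W}(h-\kappa_it).
\end{equation}
In particular, $\tau$ is divisible by $t$ as soon as all $\ev_W\tau$ are.

By hypothesis, $\cT/t\cT\to\cA$ is injective in degrees less than $q+a$. Since $t$ is not a zero divisor in $\hA$, induction on the degree shows that
\begin{equation}\label{inj}
\text{$\cT\to\hA$ is injective in degrees $<q+a$, and on $t\cT$ in degree $q+a$.}
\end{equation}
Thus, for $|S|=q+a$, we may view $\sigma_S$ as an element of $\cT$.

For distinct $i,j\in S$, some product $(x_i-x_j+\gamma t)\sigma_S$ vanishes in $\hA$. It lies in $t\cT$, because $(x_i-x_j)r_S=0$ in $\cR$. By \eqref{inj} it vanishes in $\cT$. If $W$ meets $S$, we apply $\ev_W$ with $i\in W$ and $j\notin W$. If not, we use the formula for $r_S$. The outcome is
\begin{equation}\label{values}
\ev_W\sigma_S=0\ \text{ if }W\cap S\ne\emptyset,\qquad
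\ev_W\sigma_S\equiv(-h)^{q+a-1}\bmod t\ \text{ if }W\cap S=\emptyset .
\end{equation}
By \eqref{mob}, the non-zero polynomial $g_S=\ev_\emptyset\sigma_S$ is divisible by $\prod_{i\in W}(h-\kappa_it)$ for every $W\subset S$ with $|W|\le q$.

\emph{Step 4: exchanging two indices.} Let $i\in S$, $l\notin S$ and $S'=(S-\{i\})\cup\{l\}$. By persistence, $(y_l+\gamma t)\sigma_S$ and $(y_i+\gamma't)\sigma_{S'}$ vanish in $\hA$ for some $\gamma,\gamma'$. Modulo $t$, the map $\ev_W$ sends both to $(-h)^{q+a}$ if $W$ misses $S\cup\{l\}$, and both to $0$ otherwise. By \eqref{inj}, they are equal in $\cT$. Applying $\ev_{\{l\}}$ and $\ev_{\{i\}}$ gives $\gamma=\gamma'=0$, which proves c). Applying $\ev_\emptyset$ gives $(h-\kappa_lt)g_S=(h-\kappa_it)g_{S'}$. Therefore the polynomial
$$\chi=g_S\prod_{l\notin S}(h-\kappa_lt),$$
of degree $n-1$, is independent of $S$.

Suppose that the value $\kappa$ occurs $n_\kappa$ times among the $\kappa_i$. Choose $S$ so that its complement, which has $n-q-a$ elements, contains as many of these indices as possible. By Step 3, $h-\kappa t$ divides $\chi$ at least $\min\{n_\kappa,n-a\}$ times. Since $\sum n_\kappa=n>\deg\chi$, some $n_\kappa$ exceeds $n-a$. Replacing $h$ by $h-\kappa t$, we get b).

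Finally, let $S$ and $U$ be as in d). By b), $S\cap G$ has more than $q$ elements, so we can complete $U$ by elements of $S\cap G$ to a set $W$ of size $q$. By \eqref{mob} and \eqref{values}, $h^q$ divides $\sum_{U'\subset U}(-1)^{|U'|}\ev_{U'}\sigma_S$. Induction on $|U|$ shows that $h^q$ divides $\ev_U\sigma_S$. Together with \eqref{values}, this proves d).
\end{proof}

\section{Regular and almost regular polygons}\label{arp}

We use the K\"ahler description of $M=\pol(E,\lambda)$ \cite{Kl,KM}. It is the quotient by $PGL_2(\C)$ of the space of configurations in $(\C P^1)^E$ in which no set $L$ with $\lambda(L)>\lambda(E-L)$ is concentrated at one point. The classes $c_e$ are integral on $M$. The class of the symplectic form is a positive multiple of $\sum\lambda(e)c_e$.

\begin{Proposition}\label{gw}
Let $\lambda$ take integer values, and let $E=S\sqcup L$ with $\lambda(L)=\lambda(S)+1$ and $|L|\ge3$. For every Hamiltonian circle action on $M$, the set $S$ persists in $H^*_{S^1}(M)$.
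\end{Proposition}

\begin{proof}
Let $P_S\subset M$ be the locus where the points of $S$ coincide; it is dual to $r_S$. Put these points at $\infty$. The points of $L$ then lie in $\C$, subject only to being not all equal, and are taken modulo the affine group. Hence $P_S\cong\C P^{|L|-2}$. The tangent line at a point of $L$ gives $\mathcal O(1)$ and the tangent line at $\infty$ gives $\mathcal O(-1)$. So $c_e$ restricts to $\varepsilon_e$ times the hyperplane class, and the normal bundle of $P_S$ is $\mathcal O(-1)^{|S|-1}$.

Let $\beta$ be the class of a line in $P_S$. For distinct $i,j\in S$, the divisor where the points $i$ and $j$ coincide has intersection number $-1$ with $\beta$. Hence the holomorphic spheres in class $\beta$ are exactly the lines of $P_S$. They are regular, since $TM$ restricts to each of them as an extension of line bundles of degrees at least $-1$. Moreover, the integral class $\sum\lambda(e)c_e$ takes the value $1$ on $\beta$, so $\beta$ has the least possible positive area. For any compatible almost complex structure, spheres in class $\beta$ are therefore simple and cannot bubble.

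Consider the bundle $M_m=S^{2m+1}\times_{S^1}M\to\C P^m$ with $m\ge|E|$. Its cohomology agrees with $H^*_{S^1}(M)$ in degrees at most $m$. Choose a generic family of compatible almost complex structures on the fibres, equal to the standard one over a point $o$. Transversality for simple curves and Gromov compactness apply \cite[Chapters 3 and 5]{MS}; see also \cite{Se,LO}. They show that the unparametrized holomorphic spheres of class $\beta$ in the fibres form a closed oriented manifold $\cM$, and that $o$ is a regular value of $\cM\to\C P^m$. Let $\pi:\cC\to\cM$ be the universal curve, an oriented $S^2$-bundle, and let $\psi:\cC\to M_m$ be the evaluation map.

Choose a lift $\hat c$ of $c_l$ for some $l\in L$, and put
$$\sigma_S=\psi_!\,\pi^*\pi_!\,\psi^*\big(\hat c^{\,|L|-2}\big).$$
As $o$ is a regular value, the restriction of $\sigma_S$ to the fibre over $o$ is given by the same formula for the lines of $P_S$. There $\hat c^{\,|L|-2}$ is the class of a point of $P_S$, and the lines through a point sweep out $P_S$ once. So $\sigma_S$ lifts $r_S$.

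Let $\alpha$ and $\alpha'$ lift $\varepsilon_ec_e-\varepsilon_{e'}c_{e'}$ and $\varepsilon_ec_e+\varepsilon_{e'}c_{e'}$. Their values on $\beta$ are $0$ and $2$. Since $c_e^2=c_{e'}^2$, we have $\alpha\alpha'=t\zeta$ for some $\zeta$ of degree $1$. The class $\psi^*\alpha$ vanishes on the fibres of $\pi$, so it equals $\pi^*\theta$ for some $\theta\in H^2(\cM)$. Applying $\pi_!\psi^*$ to $\alpha\alpha'=t\zeta$ gives $2\theta=\zeta(\beta)\,t$. The lift $\alpha-\frac12\zeta(\beta)t$ thus pulls back to zero on $\cC$. By the projection formula, it annihilates $\sigma_S$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Give the label $0$ to the first edge, and write $n=2q+a+1$. Then $M$ has complex dimension $2q+a-1$. We look for a fixed component of complex dimension at least $2q$, and may assume that $q\ge1$.

By Proposition \ref{ring}, the ring $\cA=H^*(M)$ satisfies the hypothesis of Proposition \ref{rigid}: the relations $r_L$ with $0\notin L$ have degree at least $q+a$. By Proposition \ref{gw}, the required sets persist in $\hA=H^*_{S^1}(M)$. So Proposition \ref{rigid} applies, and $|G|\ge2q+2$.

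Choose $U\subset G$ with $|U|=q$, and $l\in G-U$. Let $S$ be the complement of $U\cup\{l\}$ in $\{1,\dots,n\}$; it has $q+a$ elements. Put $\tau=x_U\sigma_S$. By a), $x_Ux_i$ equals $x_Uh$ for $i\in U$ and $0$ otherwise. By d), it follows that
$$\tau=x_U\,h^q\,g(h,t),\qquad \tau\equiv\pm x_Uh^{q+a-1}\bmod t,$$
for some polynomial $g$. The class $x_U$ is dual to $P_{\{0\}\cup U}\cong\C P^{q+a-1}$, so $\tau\ne0$. Also $h\tau=(x_l-y_l)\tau=0$, by a) and c).

By the localization theorem, $\tau$ has non-zero restriction to some fixed component $F$. In $H^*_{S^1}(F)=H^*(F)[t]$, a class of degree $1$ with non-zero coefficient of $t$ is not a zero divisor. Hence $h|_F$ lies in $H^2(F)$. For $i\in U$, the relation $x_i(x_i-h)=0$ then forces $x_i|_F\in H^2(F)$. So $x_Uh^q$ restricts to a non-zero element of $H^{4q}(F)$, and $\dim_\C F\ge2q$.

Any Hamiltonian torus contains a circle with the same fixed points. It therefore fixes a submanifold of codimension at most $2(a-1)$, and has dimension at most $a-1$. This bound is attained by the flows of the lopsided sets $\{0,1,\dots,j\}$, for $1\le j\le a-1$.
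\end{proof}

\section{Maximal Hamiltonian tori}\label{mht}

The main case of Theorem A is the following.

\begin{Proposition}\label{main}
Let $\cI$ be a full bending set with $k\ge4$ parts $I_0,\dots,I_n$. Suppose that the parts are lopsided and that the intervals $\Lambda_{I_j}$ have a common point $b$. Then every Hamiltonian torus $\hT$ containing $T_\cI$ has dimension at most $|E|-k$.
\end{Proposition}

\begin{proof}
\emph{Reduction to interior points.} We argue as in \cite[\S4, Case c)]{HT}. Straighten every part $I_j$ with $|I_j|\ge2$ for which $b$ is an endpoint of $\Lambda_{I_j}$. We obtain a $\hT$-invariant polygon space $\pol(E',\lambda')$, non-empty because a regular $k$-gon exists. It carries a full bending set with $k$ parts and the same common point $b$. If the proposition holds for it, then $\hT$ acts on it through a torus of dimension at most $|E'|-k$. The kernel of this action has dimension at most $|E|-|E'|$, and the proposition follows. We may thus assume that $b$ is interior to $\Lambda_{I_j}$ whenever $|I_j|\ge2$.

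\emph{The reduced spaces.} Apply Lemma \ref{tri} to these parts. This gives numbers $\delta_A$, for $A\in\cI$, with $\delta_{I_j}=b$ and with all triangles non-degenerate. Let $\tT$ be the product of one circle for each $A\in\cI$ with $|A|\ge2$. It has dimension $|E|-k$ and acts on $\tpol(E,\lambda)$ by bending.

For $s$ close to $b$, with $s=b$ if $I_0$ is a singleton, let $\widetilde Y_s\subset\tpol(E,\lambda)$ be defined by $f_{I_0}=s$ and $f_A=\delta_A$ for all other $A\in\cI$. Put $Y_s=\widetilde Y_s/SO_3$. As the triangles are non-degenerate, the map
\begin{equation}\label{bundle}
\widetilde Y_s\longrightarrow\tpol(s,b,\dots,b),\qquad\rho\longmapsto(\rho_{I_0},\dots,\rho_{I_n}),
\end{equation}
is an $SO_3$-equivariant principal $\tT$-bundle. The stabilizer in $\tT$ of $[\rho]\in Y_s$ is therefore isomorphic to the stabilizer in $SO_3$ of the image of $\rho$.

If $(s,b,\dots,b)$ is generic, $\tT$ acts freely on $Y_s$, and the reduced space $Y_s/\tT$ is symplectomorphic to $\pol(s,b,\dots,b)$. Indeed, reducing the product of the spheres indexed by $I_j$ leaves a Hamiltonian $SO_3$-space whose moment map $\rho_{I_j}$ is a diffeomorphism onto a sphere; compare \cite[Proposition 2.4]{HT}. We claim that, for a suitable such $s$, every circle $K\subset\hT$ acts trivially on $Y_s/\tT$.

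\emph{Case 1: $k$ is odd.} Take $s=b$. The reduced space is a regular polygon space, and the claim is Theorem B with $a=1$.

\emph{Case 2: $k=2q+2$ is even.} By genericity of $\lambda$, some part is not a singleton; say it is $I_0$. Let $Y$ be the union of the $Y_s$ for $|s-b|<\eta$, with $\eta$ small. Write $\tT=C\times T'$, where $C$ is the circle of $I_0$.

Non-trivial stabilizers occur only over collinear $k$-gons. These have $s=b$, and up to rotation there is one for each splitting of $\{0,\dots,n\}$ into two halves. The stabilizer of such a point is the circle turning all parts by the same angle around their common line, and it projects isomorphically onto $C$. Hence $T'$ acts freely on $Y$. The quotient $X=Y/T'$ is a symplectic manifold of dimension $4q$ with a Hamiltonian action of $C\times K$. The moment map $f=f_{I_0}:X\to(b-\eta,b+\eta)$ of $C$ is a proper Morse function. Its critical points correspond to the splittings, and they all lie on the level $b$.

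Thus $X$ retracts equivariantly onto $f^{-1}(b)$, and \eqref{bundle} gives
$$\cA:=H^*_C(X)=H^*_{SO_3}\big(\tpol(b,\dots,b)\big).$$
By Proposition \ref{ring}, this ring satisfies the hypothesis of Proposition \ref{rigid} with $a=1$ and $n=2q+1$. Consider its deformation $\hA=H^*_{C\times K}(X)$, where $t$ generates $H^2(BK)$. We show that every half persists.

Let $X_-=\{f\le b-\eta/2\}$. By Morse theory, $H^*_{C\times K}(X,X_-)$ is the free module over $H^*(B(C\times K))$ on the Thom classes $\theta_z$ of the negative discs at the critical points $z$. A class of $X$ acts on $\theta_z$ through its restriction to $z$. The same holds for $C$ alone. In $H^*_C(z)=\R[u]$, each $c_j$ restricts to $u$ or $-u$, according to the half containing $j$. The class $\theta_z$ restricts to a non-zero multiple of $u^{\operatorname{ind}(z)/2}$ at $z$, and to zero at the other critical points.

Let $S$ be a half not containing $0$, and let $z$ be the corresponding critical point. Over $X_-$, the sides of the $k$-gon indexed by $S$ make up more than half of the perimeter. They cannot all point in the same direction, so $r_S$ vanishes on $X_-$. Moreover, $r_S$ restricts to $\pm u^q$ at $z$ and to $0$ at the other critical points. Hence $r_S=p(u)\theta_z$ for some non-zero $p$, and $\operatorname{ind}(z)\le2q$. The same argument for $-f$ and the other half gives $4q-\operatorname{ind}(z)\le2q$. So $p$ is a constant, and we let $\sigma_S$ be the image of $p\,\theta_z$ in $\hA$.

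The classes $\varepsilon_ic_i-\varepsilon_jc_j$ vanish at $z$. They have lifts vanishing at $z$, and these annihilate $\sigma_S$. Thus $S$ persists, and $\sigma_S$ vanishes on $X_-$. The halves containing $0$ persist by the same argument for $-f$. Proposition \ref{rigid} now applies, with all $\kappa_i=0$.

Take $s=b-\eta/2$ and $P=Y_s/\tT=f^{-1}(s)/C$. For a $K$-fixed point $w\in P$, consider the restriction
$$\varphi:\hA\longrightarrow H^*_K(P)\longrightarrow H^*_K(w)=\R[t].$$
By a), each $\varphi(x_i)$ equals $0$ or $\varphi(h)$. Suppose that $\varphi(h)\ne0$. Then $U=\{i\mid\varphi(x_i)\ne0\}$ has at most $q$ elements, again by a), so there is a half $S\subset\{1,\dots,n\}-U$. By d), $\varphi(\sigma_S)=(-\varphi(h))^q\ne0$. This is impossible, since $\sigma_S$ vanishes on $X_-$.

So $h$ and the $x_i$ vanish at every fixed point. With $t$ they span $H^2_K(P)$, by Proposition \ref{ring}. The equivariant symplectic class of $P$ therefore has the same restriction to all fixed points. This means that the maximum and the minimum of the moment map of $K$ agree, which proves the claim.

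\emph{Conclusion.} In both cases $\hT$ acts trivially on $Y_s/\tT$. So the $\hT$-orbit of a point $y\in Y_s$ is its $\tT$-orbit, of dimension $|E|-k$. The stabilizer of $y$ in $\hT$ acts trivially on the tangent space of this orbit and on the tangent space of $Y_s/\tT$. It also acts trivially on the normal space of $Y_s$, because it preserves the $f_A$. Being compact, it acts trivially on the whole tangent space at $y$, and so it is trivial. Hence $\dim\hT=|E|-k$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $T$ be a maximal bending torus of $M=\pol(E,\lambda)$, contained in a Hamiltonian torus $\hT$. Fix a longest edge $e_0$. Since $f_I=f_{E-I}$, the torus $T$ is generated by flows of admissible subsets of $E-\{e_0\}$. By Lemma \ref{commu}, these subsets are pairwise nested or disjoint. Enlarge them to a maximal family $\cZ$ of admissible subsets of $E-\{e_0\}$ with this property. By maximality of $T$, the flows of $\cZ$ still generate $T$.

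The family $\cZ$ contains $E-\{e_0\}$ and its singletons. Call \emph{children} of $Z\in\cZ$ the maximal members properly contained in $Z$. Let $Z_1,\dots,Z_r$ be the members with at least three children, and let $k_i-1$ be the number of children of $Z_i$. Counting the members of $\cZ$, and using the independence noted after Lemma \ref{tri}, we get
\begin{equation}\label{dimT}
\dim T=|E|-3-\sum_{i=1}^r(k_i-3).
\end{equation}
We must show that $\dim\hT$ does not exceed this number.

Let $Z$ be one of the $Z_i$. By maximality of $\cZ$, a union of at least two, but not all, of its children is never admissible. Observe that a subset of a lopsided set which contains its longest edge is lopsided. It follows that $Z$ is not lopsided, for otherwise a union of two children would be. Similarly, no child has a lopsided complement, since the longest edge of that complement is $e_0$. Hence $E-Z$ and the children of $Z$ form a partition of $E$ into lopsided sets.

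No two sets of this partition have a lopsided union, again by maximality of $\cZ$. But two disjoint lopsided sets with disjoint intervals do have a lopsided union. So the intervals of the partition meet pairwise, and therefore have a common point. Note also that the $Z_i$ are disjoint: if $Z_j$ lay in a child of $Z_i$, the complement of that child would be lopsided, as a subset of $E-Z_j$ containing $e_0$.

If $r=0$, then $\dim T=|E|-3$ and there is nothing to prove. If $r=1$, replace every member of $\cZ$ containing $Z_1$ by its complement. This gives a full bending set whose parts are $E-Z_1$ and the children of $Z_1$, and Proposition \ref{main} applies.

Suppose that $r\ge2$. Let $M_0$ be obtained by straightening each $Z_j$ to length $\lambda(Z_j)$, and let $M_i$ be obtained by straightening only the $Z_j$ with $j\ne i$. These are $\hT$-invariant polygon spaces; let $d_0$ and $d_i$ be their complex dimensions. They are non-empty: each $Z_j$ lies in a lopsided set $E-Z_i$, so $e_0$ remains the longest edge. The normal space of $M_0$ in $M$ is the direct sum of its normal spaces in the $M_i$, because the $Z_j$ involve disjoint sets of spheres.

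On $M_0$, the family $\cZ$ becomes a binary tree, so $\hT$ acts through a torus of dimension exactly $d_0$. On $M_i$, only $Z_i$ keeps more than two children, and the intervals of its partition are unchanged. By Proposition \ref{main}, $\hT$ acts on $M_i$ through a torus of dimension at most $d_i-(k_i-3)$. The subgroup of $\hT$ fixing $M_0$ pointwise therefore acts on $M_i$ through a group of dimension at most $d_i-d_0-(k_i-3)$. It acts faithfully on the normal space of $M_0$ in $M$. Hence
$$\dim\hT\le d_0+\sum_{i=1}^r\big(d_i-d_0-(k_i-3)\big)=|E|-3-\sum_{i=1}^r(k_i-3),$$
which equals $\dim T$ by \eqref{dimT}.
\end{proof}

\section{Examples}\label{ex}

\begin{ccote}\emph{Maximal tori of many dimensions.}
Polygon spaces with maximal Hamiltonian tori of three different dimensions are given in \cite[\S5]{HT}. Any number of dimensions can occur. For $p\ge1$, take $p$ edges of length $1$, $p$ edges of length $2$ and $3p+1$ edges of length $3$. The perimeter is odd, so the lengths are generic.

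For $0\le j\le p$, form $j$ pairs with lengths $\{2,1\}$, $p-j$ pairs with lengths $\{3,1\}$ and $p-j$ pairs with lengths $\{3,2\}$. Leave the remaining edges, all of length $3$, as singletons. The intervals $[1,3]$, $[2,4]$, $[1,5]$ and $\{3\}$ contain $3$. By Proposition \ref{main}, the pairs generate a maximal Hamiltonian torus of dimension $2p-j$. This polygon space thus has maximal Hamiltonian tori of every dimension from $p$ to $2p$.
\end{ccote}

\begin{ccote}\emph{The largest dimension of a Hamiltonian torus.}
Let $N(\lambda)$ be the least number of parts in a partition of $E$ into lopsided sets. By \cite[Theorem A]{HT}, there is a bending torus of dimension $|E|-\max\{3,N(\lambda)\}$. It is natural to ask whether this is always the largest dimension of a Hamiltonian torus. The answer is trivially yes if $N(\lambda)\le3$. Theorem B shows that it is yes for $\pol(a,1,\dots,1)$ with $a$ an integer, and in particular whenever $N(\lambda)=|E|$.

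We have not proved it for general $\lambda$. It does not follow from Theorem A, since some Hamiltonian tori are not conjugate to bending tori \cite[\S5]{HT}. The proof of Proposition \ref{gw} does not extend directly either, because in general the lines of $P_S$ do not have minimal area.
\end{ccote}

\begin{thebibliography}{HK2}
\small

\bibitem[FR]{FR} Franzen, H. \& Reineke, M. Cohomology rings of moduli of point configurations on the projective line. arXiv:1611.01092.

\bibitem[HK1]{HK1} Hausmann, J-C. \& Knutson, A. The cohomology ring of polygon spaces. \emph{Ann. Inst. Fourier} \textbf{48} (1998), 281--321.

\bibitem[HK2]{HK2} Hausmann, J-C. \& Knutson, A. A limit of toric symplectic forms that has no periodic Hamiltonians. \emph{Geom. Funct. Anal.} \textbf{10} (2000), 556--562.

\bibitem[HT]{HT} Hausmann, J-C. \& Tolman, S. Maximal Hamiltonian tori for polygon spaces. \emph{Ann. Inst. Fourier} \textbf{53} (2003), 1925--1939. Our references are to the version arXiv:math/0207062.

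\bibitem[KM]{KM} Kapovich, M. \& Millson, J. The symplectic geometry of polygons in Euclidean space. \emph{J. Differential Geom.} \textbf{44} (1996), 479--513.

\bibitem[Ke]{Ke} K\k{e}dra, J. Restrictions on symplectic fibrations. arXiv:math/0203232.

\bibitem[Ki]{Ki} Kirwan, F. \emph{Cohomology of quotients in symplectic and algebraic geometry.} Princeton University Press (1984).

\bibitem[Kl]{Kl} Klyachko, A. Spatial polygons and stable configurations of points in the projective line. In \emph{Algebraic geometry and its applications (Yaroslavl, 1992)}, Vieweg (1994), 67--84.

\bibitem[LO]{LO} L\^e, H-V. \& Ono, K. Parameterized Gromov--Witten invariants and topology of symplectomorphism groups. arXiv:0704.3899.

\bibitem[MS]{MS} McDuff, D. \& Salamon, D. \emph{$J$-holomorphic curves and symplectic topology.} Second edition, American Mathematical Society (2012).

\bibitem[Pu]{Pu} Puppe, V. Do manifolds have little symmetry? \emph{J. Fixed Point Theory Appl.} \textbf{2} (2007), 85--96.

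\bibitem[Se]{Se} Seidel, P. On the group of symplectic automorphisms of $\C P^m\times\C P^n$. arXiv:math/9803085.

\end{thebibliography}
\end{document}
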